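\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\mB}{\mathcal{B}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\poly}{poly}

\title{A Simple Proof of PPAD-Completeness for First-Price Auctions\\ under Trilateral Tie-Breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Peng (STOC 2023) proved that computing an approximate Bayesian Nash equilibrium of a first-price auction with independent common priors is PPAD-complete when the input prescribes how two-way and three-way ties are broken. We give a short proof of their theorem. Our reduction writes arbitrary affine functions directly into the tie-breaking rule, and its main calculation is a table with three rows. The hard instances use the bids $0,1/3,2/3$, and all bidders except one have the same value distribution. We also give a short proof of membership in PPAD.
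\end{abstract}

\section{Introduction}

In a first-price auction the winner pays what she bid. A bidder therefore wants to bid below her value, by an amount that depends on what she expects of the others. The resulting equilibria have been studied since Vickrey \cite{Vic61}, and more recently from the viewpoint of computation \cite{FGHLP23,CP23}.

This paper concerns the \emph{independent common prior} setting. The values of $n$ bidders are drawn independently from publicly known continuous distributions on $[0,1]$, and bids come from a finite set. Ties then occur with positive probability, so the game depends on how they are broken. A tie-breaking rule is \emph{trilateral} if it is arbitrary on ties of two or three bidders and uniform on larger ties. Such a rule has a polynomial-size description and can be given in the input.

The main theorem of Chen and Peng \cite[Theorem 1.1]{CP23} says that, with trilateral rules, finding a $1/\poly(n)$-approximate Bayesian Nash equilibrium is PPAD-complete. Our purpose is to give a simpler proof of it.

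\subsection{Our results}

The theorem of Chen and Peng follows from the two statements below.

\begin{restatable}[Computational hardness]{theorem}{Hardness}\label{thm:hardness}
Finding an $n^{-7}$-approximate Bayesian Nash equilibrium of an $n$-player first-price auction with a trilateral tie-breaking rule is PPAD-hard. This holds even if the bid space is $\{0,1/3,2/3\}$, every density is piecewise constant with at most two nonzero pieces, and all players except one have the same value distribution.
\end{restatable}

The instances of \cite{CP23} also have three bids, but their densities have up to four nonzero pieces and depend on the circuit being simulated. Our distributions depend only on the number of players.

\begin{restatable}[Membership]{theorem}{Membership}\label{thm:membership}
Given a first-price auction with a trilateral tie-breaking rule and a rational $\eps\in(0,1]$ in binary, the problem of finding an $\eps$-approximate Bayesian Nash equilibrium is in PPAD.
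\end{restatable}

We use two outside results, and neither is about auctions. They are the PPAD-hardness of \textsc{Pure-Circuit} (Theorem~\ref{thm:pure}) and the PPAD membership of approximate Brouwer fixed points (Theorem~\ref{thm:brouwer}).

\subsection{Related work}

\paragraph{First-price auction}
Athey \cite{Ath01} proved the existence of monotone equilibria, describing strategies by their thresholds. Filos-Ratsikas, Giannakopoulos, Hollender, Lazos and Po\c{c}as \cite{FGHLP23} proved PPAD-completeness for uniform tie-breaking and \emph{subjective} priors. The work closest to ours is \cite{CP23}, which contains the only earlier proof of hardness for trilateral rules that we know of. For membership, it refers to the method of \cite{FGHLP23}. It also gives a PTAS for uniform tie-breaking, a separate result that we do not revisit.

Later papers treat discrete values \cite{FGHK24}, correlated priors \cite{FGHK25,CCCPS26} and symmetric auctions \cite{FGHK26}. In particular, \cite{CCCPS26} proves PPAD-completeness with three bids and uniform tie-breaking, using correlation to select which bidders compete. The case of independent common priors with uniform tie-breaking is listed there as open, and we do not settle it.

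\paragraph{Equilibrium computation}
The class PPAD is due to Papadimitriou \cite{Pap94}. Following \cite{DGP09,CDT09}, many hardness proofs simulate the arithmetic gates of a generalized circuit, and \cite{CP23} is among them. We start from the \textsc{Pure-Circuit} problem of Deligkas, Fearnley, Hollender and Melissourgos \cite{DFHM24}. Expressing its gates through the signs of affine functions is the idea behind their reduction to two-action polymatrix games, and we reuse it. A recent reduction from \textsc{Pure-Circuit} to Tullock contests \cite{Tul26} also works with the gain of a player against a single opponent who takes a high action.

\subsection{Technical overview}

We keep three ideas of Chen and Peng. A variable is encoded by how a player divides her probability between two positive bids $b_1<b_2$. These players rarely have a high value, so each of them rarely meets more than one other. Finally, an extra \emph{pivot} player takes what is left over in three-way ties, so the shares of the other two need not sum to one.

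\paragraph{Moving the pivot to the lower bid}
The pivot of \cite{CP23} bids $0$ or $b_2$, each with probability $1/2$. Ours almost always bids $b_1$. To see the effect, take $b_1=1/3$ and $b_2=2/3$, and let a player $i$ of value $1$ face the pivot and one other player $j$. If $j$ bids $b_2$, then $i$ gains $-1/6$ by choosing $b_1$ over $b_2$. If $j$ bids $b_1$, she gains $(2\sigma-1)/3$, where $\sigma$ is her share of the three-way tie. At $\sigma=1/4$ these numbers agree, so the choice of $j$ has no influence on $i$.

The shares of $i$ and $j$ can be chosen independently in $[0,1/2]$, and $1/4$ is the midpoint of that interval. Hence $j$ can influence $i$ with \emph{either sign}, with no effect in the opposite direction. The two-way tie between $i$ and the pivot supplies a constant term. In this way the gain of each player becomes any affine function we like of the other players' variables, up to scaling and a small error.

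\paragraph{What is no longer needed}
In \cite{CP23}, one of the two signs comes with an effect in the opposite direction, so negation takes a second tie-breaking matrix and a feedback gadget with an auxiliary player. We use one matrix and one player per node.

That proof also computes the value at which a player jumps from $b_1$ to $b_2$. This is a ratio of allocation probabilities, which is linearized using a further small parameter and then matched to a value interval designed for that player. We never compute this point. All high values are close to $1$, and we only ask which bid is better there.

Lastly, Markov's inequality lets us work directly with ex-ante equilibria, so their conversion to well-supported equilibria \cite[Appendix A]{CP23} is not needed.

\section{Preliminary}\label{sec:pre}

\paragraph{Notation.}
Let $[n]=\{1,\ldots,n\}$. The expression $x=y\pm z$ means $|x-y|\le z$. All constants hidden in $O(\cdot)$ are absolute.

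Following \cite{EY10}, a family of functions $f_I$ indexed by instances $I$ is \emph{polynomially computable} if, for rational $x$, the value $f_I(x)$ is rational and can be computed from $I$ and $x$ in polynomial time. It is \emph{polynomially continuous} if for every $I$ and rational $\eta>0$ there is a rational $\rho>0$, of bit length polynomial in those of $I$ and $\eta$, such that $\|x-y\|_\infty<\rho$ implies $\|f_I(x)-f_I(y)\|_\infty<\eta$.

\subsection{Model}

We use the model of \cite{CP23}. There are $n$ players and a rational bid space $\mB=\{b_0,\ldots,b_m\}$ with $0=b_0<\cdots<b_m\le1$. The values $v_i\sim\D_i$ are independent and lie in $[0,1]$. As in \cite{FGHLP23}, the distributions are given in a form that makes their CDFs polynomially computable and polynomially continuous. Piecewise-constant densities with rational data are an example.

\paragraph{Allocation and tie-breaking rule.}
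If $W$ is the set of highest bidders, the winner is drawn from a distribution $\Gamma(W)$ on $W$. Her utility is her value minus her bid, and everyone else gets zero. We call the winning probability $\Gamma_i(W)$ the \emph{share} of $i$ in $W$.

\begin{definition}[Trilateral tie-breaking]
The rule $\Gamma$ is \emph{trilateral} if $\Gamma(W)$ is uniform whenever $|W|\ge4$. It is given by listing its rational shares for all $W$ of size two or three.
\end{definition}

\paragraph{Equilibrium and strategy.}
A strategy is a nondecreasing map $s_i:[0,1]\to\mB$ that does not overbid, meaning $s_i(v)\le v$. It is represented by thresholds $\tau_{i,1}\le\cdots\le\tau_{i,m}$, where $s_i(v)\ge b_k$ exactly when $v>\tau_{i,k}$. Given a profile $s$, let $\Gamma_i(b,s_{-i})$ be the probability that $i$ wins with bid $b$ when the others follow $s$. Her utility and her \emph{regret} at value $v$ are
\[
u_i(v;b)=(v-b)\,\Gamma_i(b,s_{-i})
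\qquad\text{and}\qquad
r_i(v)=\max_{b\in\mB}u_i(v;b)-u_i(v;s_i(v)).
\]

\begin{definition}[$\eps$-approximate Bayesian Nash equilibrium]
A profile $s$ is an \emph{$\eps$-approximate BNE} if $\E_{v_i\sim\D_i}[r_i(v_i)]\le\eps$ for every player $i$.
\end{definition}

Regret is nonnegative, so in such a profile Markov's inequality gives
\begin{equation}\label{eq:markov}
\Pr[r_i(v_i)\ge t]\le \eps/t\qquad\text{for all }t>0.
\end{equation}

\section{PPAD-hardness}\label{sec:hard}

This section proves the following.

\Hardness*

Section~\ref{sec:construction} builds an auction from a list of affine functions. Section~\ref{sec:basic} shows that its equilibria follow the signs of these functions, and Section~\ref{sec:reduce} chooses the functions so as to encode a circuit.

\subsection{Construction of first-price auctions}\label{sec:construction}

Let $n$ be at least a sufficiently large constant. Suppose we are given functions
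\[
L_i(x)=c_i+\sum_{j\in[n]\setminus\{i\}}A_{i,j}\,x_j\qquad(i\in[n])
\]
with rational coefficients $c_i,A_{i,j}\in[-1,1]$. The auction has \emph{standard} players $1,\ldots,n$ and a \emph{pivot} player $n+1$. Put
\[
\delta=n^{-3}\qquad\text{and}\qquad\eps=n^{-7}=\delta^2/n.
\]

\paragraph{Bidding space.}
The bids are $b_0=0$, $b_1=1/3$ and $b_2=2/3$.

\paragraph{Valuation distribution.}
The value of the pivot is uniform on $[1/2,3/5]$. With probability $\delta$ a standard player is \emph{active}, and her value is uniform on $[1-\delta^2,1]$. Otherwise her value is uniform on $[0,1/4]$. Since nobody overbids, an inactive standard player bids $b_0$, and the pivot never bids $b_2$.

\paragraph{Tie-breaking rule.}
All ties are uniform except the following, where $i,j$ are distinct standard players.
\begin{itemize}
\item In $\{i,n+1\}$, player $i$ has share $\frac12+\frac{\delta}{4}(n-1+c_i)$.
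\item In $\{i,j,n+1\}$, player $i$ has share $\frac14(1+A_{i,j})$ and player $j$ has share $\frac14(1+A_{j,i})$.
\end{itemize}
In both cases the pivot receives the rest. The first share lies in $[0,1]$ and the other two lie in $[0,1/2]$, so this is a trilateral rule.

\subsection{Basic properties}\label{sec:basic}

Fix an $\eps$-approximate BNE $s$. For each standard player $i$, let
\[
x_i=\Pr[s_i(v_i)=b_1]/\delta\in[0,1]
\]
be the probability that she bids $b_1$ given that she is active. We first dispose of the bid $b_0$.

\begin{lemma}[Zero bids]\label{lem:zero}
Every player $i\in[n+1]$ satisfies $\Pr[v_i\ge1/2\text{ and }s_i(v_i)=b_0]\le8\eps$.
\end{lemma}

\begin{proof}
The bid $b_0$ can win only when all $n+1$ players tie, so its utility is at most $1/(n+1)$. With probability at least $1-n\delta$, no standard player other than $i$ is active. In that event $i$ wins outright with $b_1$ if she is the pivot, and with $b_2$ if she is an active standard player. In both cases her value exceeds that bid by at least $1/6$. Bidding $b_0$ therefore has regret at least $(1-n\delta)/6-1/(n+1)\ge1/8$. Now apply \eqref{eq:markov}.
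\end{proof}

The next lemma is the main step.

\begin{lemma}[Utility difference]\label{lem:diff}
For every standard player $i$ and every $v\in[1-\delta^2,1]$,
\[
u_i(v;b_1)-u_i(v;b_2)=\frac{\delta}{6}\Big(L_i(x)\pm O(1/n)\Big).
\]
\end{lemma}

\begin{proof}
Replacing $v$ by $1$ changes the left side by at most $\delta^2$, so assume $v=1$. Winning is then worth $2/3$ at the bid $b_1$ and $1/3$ at the bid $b_2$.

By Lemma~\ref{lem:zero}, the pivot bids $b_1$ with probability at least $1-8\eps$. A standard player $j$ bids $b_1$ with probability $\delta x_j$, bids $b_2$ with probability $\delta(1-x_j)\pm8\eps$, and bids $b_0$ with probability at least $1-\delta$. The table lists the events in which the pivot bids $b_1$ and at most one standard opponent of $i$ makes a positive bid. Their probabilities follow from independence and $\eps\le\delta^2$. The payoffs of $i$ are read off the tie-breaking rule.
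\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c|c}
\text{standard opponents of }i&\text{probability}&\text{payoff of }b_1&\text{payoff of }b_2\\ \hline
\text{all bid }b_0&1\pm O(n\delta)&\frac13+\frac{\delta}{6}(n-1+c_i)&\frac13\\
j\text{ bids }b_1\text{, the rest }b_0&\delta x_j\pm O(n\delta^2)&\frac16(1+A_{i,j})&\frac13\\
j\text{ bids }b_2\text{, the rest }b_0&\delta(1-x_j)\pm O(n\delta^2)&0&\frac16
\end{array}
\]
In every other outcome the pivot bids $b_0$ or at least two standard players are active. These outcomes have total probability at most $8\eps+n^2\delta^2$, and all payoffs lie in $[0,1]$.

Now take the expected difference of the last two columns. In the first row this difference is $O(n\delta)$, so the error in its probability contributes $O(n^2\delta^2)$. Each of the other $2(n-1)$ events contributes an error of $O(n\delta^2)$. Hence
\begin{align*}
u_i(1;b_1)-u_i(1;b_2)
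&=\frac{\delta}{6}\bigg(n-1+c_i+\sum_{j\in[n]\setminus\{i\}}\Big((A_{i,j}-1)x_j-(1-x_j)\Big)\bigg)\pm O(n^2\delta^2)\\
&=\frac{\delta}{6}\,L_i(x)\pm O(n^2\delta^2).
\end{align*}
Since $n^2\delta=1/n$, the lemma follows.
\end{proof}

\begin{lemma}[Signs]\label{lem:sign}
If $L_i(x)\le-1/6$ then $x_i\le1/6$. If $L_i(x)\ge1/6$ then $x_i\ge5/6$.
\end{lemma}

\begin{proof}
In the first case, Lemma~\ref{lem:diff} shows that bidding $b_1$ has regret at least $\delta/40$ at every active value. By \eqref{eq:markov} we get $\delta x_i\le40\eps/\delta$, so $x_i\le40/n$. In the second case the same bound applies to the bid $b_2$. With Lemma~\ref{lem:zero} this gives $\delta(1-x_i)\le40\eps/\delta+8\eps$, so $1-x_i\le48/n$.
\end{proof}

\subsection{Reduction from Pure-Circuit}\label{sec:reduce}

\begin{definition}[Pure-Circuit \cite{DFHM24}]
An instance has a node set $[n]$ and a set of gates. Each gate involves three distinct nodes, and each node is an output of exactly one gate. A solution is an assignment $y\in\{0,1,\bot\}^n$ that satisfies all gates, which are of two types.
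\begin{itemize}
\item $\mathsf{NOR}$, with inputs $j,k$ and output $i$. If $y_j=y_k=0$ then $y_i=1$. If $y_j=1$ or $y_k=1$ then $y_i=0$.
\item $\mathsf{PURIFY}$, with input $k$ and outputs $i,j$. At least one of $y_i,y_j$ is in $\{0,1\}$. If $y_k\in\{0,1\}$ then $y_i=y_j=y_k$.
\end{itemize}
\end{definition}

\begin{theorem}[{\cite[Theorem 2.1]{DFHM24}}]\label{thm:pure}
Finding a solution of a Pure-Circuit instance is PPAD-complete.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:hardness}]
Take an instance with $n$ nodes. By passing to disjoint copies, we may assume that $n$ is large enough. Give each node a function according to the gate that outputs it:
\begin{align*}
\mathsf{NOR}&:\quad L_i(x)=\tfrac12-x_j-x_k,\\
\mathsf{PURIFY}&:\quad L_i(x)=x_k-\tfrac13,\qquad L_j(x)=x_k-\tfrac23.
\end{align*}
The auction of Section~\ref{sec:construction} for these functions can be built in polynomial time and has the form stated in the theorem. It has $n+1$ players, and any $(n+1)^{-7}$-approximate BNE is an $\eps$-approximate BNE. From the thresholds of such a profile we compute $x$ in polynomial time. Set $y_i=0$ if $x_i\le1/6$, set $y_i=1$ if $x_i\ge5/6$, and set $y_i=\bot$ otherwise. We check the gates using Lemma~\ref{lem:sign}.

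Consider a $\mathsf{NOR}$ gate. If $y_j=y_k=0$, then $L_i(x)\ge1/6$ and so $y_i=1$. If $y_j=1$ or $y_k=1$, then $L_i(x)\le-1/3$ and so $y_i=0$.

Consider a $\mathsf{PURIFY}$ gate. If $y_k=0$, both $L_i(x)$ and $L_j(x)$ are at most $-1/6$, so $y_i=y_j=0$. If $y_k=1$, both are at least $1/6$, so $y_i=y_j=1$. In all cases $L_i(x)-L_j(x)=1/3$, so $L_i(x)\ge1/6$ or $L_j(x)\le-1/6$. Thus at least one output is in $\{0,1\}$.
\end{proof}

\paragraph{Two remarks.}
The exponent $7$ can be replaced by any constant $\alpha>0$. Add players with values uniform on $[0,1/4]$ until there are at least $n^{7/\alpha}$ players. They always bid $b_0$, so their only effect is to lower the utility of $b_0$ in Lemma~\ref{lem:zero}.

Chen and Peng note that hardness does not depend on uniformity for ties of four or more players. Our proof also covers any prescribed, efficiently computable rule for those ties. We used uniformity only in Lemma~\ref{lem:zero}, for the tie among all players. Choose as the pivot a player whose share in that tie is at most $1/(n+1)$, so that the lemma holds for the pivot as before. A standard player then wins with $b_0$ with probability at most $8\eps\le1/(n+1)$, so it holds for her too.

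\section{PPAD membership}\label{sec:member}

It remains to prove the upper bound.

\Membership*

As in \cite{FGHLP23}, we reduce to Brouwer's theorem, which we use in the following form.

\begin{theorem}[{\cite[Proposition 2.2]{EY10}}]\label{thm:brouwer}
Let $\Phi_I:[0,1]^{d_I}\to[0,1]^{d_I}$ be a polynomially computable and polynomially continuous family, where $d_I$ is computable in unary in polynomial time. Given $I$ and a rational $\gamma>0$, the problem of finding a rational $h$ with $\|\Phi_I(h)-h\|_\infty\le\gamma$ is in PPAD.
\end{theorem}

Our map takes a guess of the winning probabilities, lets every player respond to the guess, and returns the true winning probabilities. The guess is first made strictly increasing in the bid, which makes the response continuous.

\begin{proof}[Proof of Theorem~\ref{thm:membership}]
Let $\gamma=\eps/(2m+2)$. For $h\in[0,1]^{n\times(m+1)}$, put
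\[
\hat h_{i,k}=k\gamma+\max_{j\le k}h_{i,j}\qquad(i\in[n],\ 0\le k\le m).
\]
Let $s^h_i(v)$ be the smallest bid $b_k$ that maximizes the \emph{score} $(v-b_k)\hat h_{i,k}$. A bid above $v$ has negative score and $b_0$ does not, so $s_i^h$ does not overbid. For $k\ge1$, we have $s^h_i(v)\ge b_k$ exactly when some $b_\ell$ with $\ell\ge k$ scores strictly more than every $b_j$ with $j<k$. Hence $s^h_i$ is nondecreasing, with thresholds
\begin{equation}\label{eq:threshold}
\tau_{i,k}=\min\bigg\{1,\ \min_{\ell\ge k}\,\max_{j<k}\,\frac{b_\ell\hat h_{i,\ell}-b_j\hat h_{i,j}}{\hat h_{i,\ell}-\hat h_{i,j}}\bigg\}.
\end{equation}
Define $\Phi(h)_{i,k}=\Gamma_i(b_k,s^h_{-i})\in[0,1]$.

\medskip\noindent\textbf{Step 1: Continuity.}
The denominators in \eqref{eq:threshold} are at least $\gamma$ and the numerators lie in $[0,2]$. So the thresholds are $O(\gamma^{-2})$-Lipschitz in $h$. If every threshold moves across probability mass at most $\eta$, then each player's bid changes with probability at most $m\eta$, and each coordinate of $\Phi$ changes by at most $nm\eta$. Since the CDFs are polynomially continuous, so is $\Phi$.

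\medskip\noindent\textbf{Step 2: Computability.}
Fix $i$ and $k$. From the thresholds and the CDFs we obtain $p_j=\Pr[s_j^h(v_j)=b_k]$ and $q_j=\Pr[s^h_j(v_j)<b_k]$. Then
\[
\Phi(h)_{i,k}=\sum_{S\subseteq[n]\setminus\{i\}}\Gamma_i(S\cup\{i\})\prod_{j\in S}p_j\prod_{j\notin S\cup\{i\}}q_j.
\]
There are $O(n^2)$ terms with $|S|\le2$. For $t\ge3$, the terms with $|S|=t$ add up to $1/(t+1)$ times the coefficient of $z^t$ in $\prod_{j\ne i}(q_j+p_jz)$. So $\Phi$ is polynomially computable.

\medskip\noindent\textbf{Step 3: From a fixed point to an equilibrium.}
By Theorem~\ref{thm:brouwer}, it suffices to show that $s^h$ is an $\eps$-approximate BNE whenever $\|\Phi(h)-h\|_\infty\le\gamma$. A highest bidder who raises her bid wins outright, so $\Phi(h)_{i,k}$ is nondecreasing in $k$. It follows that $\max_{j\le k}h_{i,j}=\Phi(h)_{i,k}\pm\gamma$, and therefore
\[
\big|\hat h_{i,k}-\Gamma_i(b_k,s^h_{-i})\big|\le(m+1)\gamma=\eps/2.
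\]
As $|v-b_k|\le1$, the score of each bid is within $\eps/2$ of its true utility. The bid $s_i^h(v)$ maximizes the score, so its regret is at most $\eps$ at every value $v$.
\end{proof}

\end{document}
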